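# The sharp Littlewood–Paley–Rubio de Francia inequality for Walsh and Vilenkin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the functions $f_m$ have Walsh spectra in disjoint intervals. Osipov proved that $\|\sum f_m\|_p\le C_p\|(\sum|f_m|^2)^{1/2}\|_p$ for $1<p\le2$. We show that the best constant has order exactly $(p-1)^{-1/2}$, and we prove an optimal $L\log^{1/2}L$ endpoint estimate. In contrast with the trigonometric case, the inequality fails for every $0<p\le1$. This answers a question of Tselishchev. All results hold for every Vilenkin system, bounded or not, with absolute constants.

## 1. Introduction

Fix integers $q_j\ge2$, $j\ge1$. Let $G=\prod_j\mathbb Z_{q_j}$, with Haar probability $\mathbb P$ and expectation $\mathbb E$. Put $M_0=1$, $M_j=q_1\cdots q_j$ and $\mathbf e(t)=e^{2\pi it}$. For $n=\sum_j n(j)M_{j-1}$ with digits $0\le n(j)<q_j$, the $n$th Vilenkin function is
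$$w_n(x)=\prod_j\mathbf e\big(n(j)x_j/q_j\big).$$
The Walsh system is the case $q_j\equiv2$.

A *separated family* is a finite family $(f_m)$ of Vilenkin polynomials whose spectra lie in pairwise disjoint intervals $I_m\subset\mathbb Z_+$. We write
$$f=\sum_mf_m,\qquad S=\Big(\sum_m|f_m|^2\Big)^{1/2}.$$
Let $C_p(G)$ be the least constant such that every separated family satisfies
$$\|f\|_p\le C_p(G)\|S\|_p.\tag{1}$$

### Previous results

For the trigonometric system, (1) was proved by Rubio de Francia [RdF] for $1<p\le2$, by Bourgain [B1] for $p=1$, and by Kislyakov and Parilov [KP] for $0<p<1$.

Osipov [O] proved (1) for the Walsh system and $1<p\le2$. Tselishchev extended this to bounded Vilenkin systems [T1], and then to all Vilenkin systems with a constant independent of $G$ [T2]. Multiparameter, weighted and vector-valued versions are studied in [Bo], [DFPR] and [T3, CH], respectively.

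For $p\le1$ and bounded systems, [T1, Theorem 2] bounds $\|f\|_p$ by martingale Hardy norms of modulations of $(f_m)$. Whether (1) itself holds for $p\le1$ is posed as an open question in [T1, §5], even for the Walsh system.

The proofs in [O, T1, T2] do not determine the growth of $C_p$. They pass through operators whose norms are at least of order $(p-1)^{-1}$. This loss is unavoidable if (1) is deduced from the dual square function estimate, because a single Walsh partial sum is already, up to modulation, an arbitrary martingale transform with constant coefficients $0$ and $1$.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that, for every $G$,
$$\frac{c}{\sqrt{p-1}}\le C_p(G)\le\frac{C}{\sqrt{p-1}}\qquad(1<p\le2).$$
For every $G$ and every $0<p\le1$, we have $C_p(G)=\infty$.

The upper bound follows from a stronger estimate. Put $\psi(t)=\min(t,t^2)$.

**Theorem 2.** There is an absolute constant $C$ such that every separated family on every $G$ satisfies
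$$\mathbb E\,\psi(|f|)\le C\,\mathbb E\Big[\psi(S)\sqrt{\log(e+S)}\Big].\tag{2}$$
In particular,
$$\|f\|_1\le1+C\,\mathbb E\Big[S\sqrt{\log(e+S)}\Big].$$
The logarithmic factor is optimal on every $G$: if $\theta\ge0$ is locally bounded on $[0,\infty)$ and $\theta(t)=o(\sqrt{\log t})$ as $t\to\infty$, then $\|f\|_1$ is unbounded over separated families with $\mathbb E[S\theta(S)]\le1$.

The upper bounds extend to countably many finite intervals by passing to the limit. The main new steps are the stopping-time argument in §4 and the branching construction in §6.

### Tools and notation

We use Khintchine's inequality, Bernstein's inequality in $L^1(\mathbb T)$, Doob's weak type inequality, and the following two published results.

**(B)** (Bourgain [B1].) If finitely many trigonometric polynomials $g_m$ have spectra in disjoint intervals of $\mathbb Z$, then $\|\sum g_m\|_{L^1(\mathbb T)}\le C\|(\sum|g_m|^2)^{1/2}\|_{L^1(\mathbb T)}$.

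**(L)** (Lépingle [L].) If $(h_k)$ is adapted to a filtration with conditional expectations $E_k$, then $\|(\sum|E_{k-1}h_k|^2)^{1/2}\|_1\le2\|(\sum|h_k|^2)^{1/2}\|_1$.

All constants implicit in $\lesssim$ are absolute. For vectors, $|\cdot|$ is the Euclidean norm, and $\|V\|_p$ is the $L^p$ norm of $|V|$. Put
$$\psi_\lambda(t)=\lambda\psi(t/\lambda)=\min(t,t^2/\lambda).$$
We have $t\le\lambda+\psi_\lambda(t)$. Since $\sqrt{\psi_\lambda}$ is subadditive,
$$\psi_\lambda(s+t)\le2\psi_\lambda(s)+2\psi_\lambda(t)\le2s+2t^2/\lambda.\tag{3}$$

## 2. Two lemmas on cyclic groups

This section is needed only for uniformity in the $q_j$. Both lemmas are trivial in the Walsh case.

Give $\mathbb Z_q$ normalized counting measure. Let $(D_\alpha)$ be a finite family of possibly empty intervals in $\{0,\dots,q-1\}$. Let $\mathcal X$ be the space of vector functions $\phi=(\phi_\alpha)$ on $\mathbb Z_q$ such that $\phi_\alpha$ has spectrum in $D_\alpha$.

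**Lemma 3.** Suppose the indices are partitioned into classes $\omega$, and the intervals within each class are disjoint. Then for $\phi\in\mathcal X$,
$$\Big\|\Big(\sum_\omega\Big|\sum_{\alpha\in\omega}\phi_\alpha\Big|^2\Big)^{1/2}\Big\|_1\lesssim\|\phi\|_1.$$

*Proof.* Each class has at most three intervals with more than $q/4$ points, and Cauchy–Schwarz handles their contribution. So assume that all intervals have at most $n=\lfloor q/4\rfloor$ points, with $n\ge1$.

Regard $\phi_\alpha$ as a trigonometric polynomial with spectrum in $D_\alpha$, sampled at the points $x/q$. Label the classes by distinct integers and put $F_\omega=\sum_{\alpha\in\omega}\phi_\alpha$. Apply (B) to the functions $\pm\mathbf e(\omega qt)\phi_\alpha(t)$, with one sign for each class, and average over the signs. This gives $\|(F_\omega)\|_{L^1(\mathbb T)}\lesssim\|\phi\|_{L^1(\mathbb T)}$.

For a polynomial $H$ of degree less than $q$, Bernstein's inequality gives
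$$\|H\|_{L^1(\mathbb Z_q)}\le\|H\|_{L^1(\mathbb T)}+q^{-1}\|H'\|_{L^1(\mathbb T)}\lesssim\|H\|_{L^1(\mathbb T)}.$$
Taking $H=\sum\pm F_\omega$ and averaging gives the same comparison for $(F_\omega)$.

Finally, modulate each $\phi_\alpha$ so that its spectrum lies in $[0,n)$. This does not change $|\phi|$. Let $\mathcal V$ be the de la Vallée Poussin kernel whose coefficients equal $1$ on $[-n,n]$ and vanish outside $(-2n,2n)$. Then
$$\phi(t)=q^{-1}\sum_x\phi(x/q)\mathcal V(t-x/q),$$
so $\|\phi\|_{L^1(\mathbb T)}\le3\|\phi\|_{L^1(\mathbb Z_q)}$. ∎

The next proof combines Bourgain's $K$-closedness argument [B2] with a two-frequency Calderón–Zygmund decomposition, as used by Young [Y] and in [T2].

**Lemma 4.** If $\phi\in\mathcal X$ and $\phi=y+z$, then $\phi=y'+z'$ with $y',z'\in\mathcal X$, $\|y'\|_1\lesssim\|y\|_1$ and $\|z'\|_2\lesssim\|z\|_2$.

*Proof.* If $y=0$ there is nothing to prove. If $\|y\|_1\ge\|z\|_2$, take $y'=\phi$. Otherwise put $\lambda=\|z\|_2^2/\|y\|_1>\|y\|_1$.

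Bisect $\{0,\dots,q-1\}$ repeatedly, as evenly as possible, and select the maximal intervals $Q$ on which the average $\langle|y|\rangle_Q$ exceeds $\lambda$. These averages are at most $3\lambda$. The selected intervals have total measure at most $\|y\|_1/\lambda$, and $|y|\le\lambda$ outside them.

Write $D_\alpha=[a_\alpha,b_\alpha)$. Every $h$ in the span of $\mathbf e(a_\alpha x/q)$ and $\mathbf e(b_\alpha x/q)$ satisfies
$$\max_Q|h|\le9\langle|h|\rangle_Q.$$
Indeed, after dividing $h$ by the first exponential, $|h(x+r)-h(x)|$ does not depend on $x$. For $0\le r\le\#Q/2$, averaging over the $x$ with $x,x+r\in Q$ bounds it by $4\langle|h|\rangle_Q$. Any two points of $Q$ are joined by two such steps, which proves the claim.

If $h$ is the orthogonal projection of $y_\alpha$ onto this span in $L^2(Q)$, it follows that
$$\max_Q|h|^2\le81\langle|h|^2\rangle_Q\le81\langle|y_\alpha|\rangle_Q\max_Q|h|.$$
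Define $g$ by these projections on each selected $Q$, and put $g=y$ elsewhere. By Minkowski's inequality, $|g|\le81\langle|y|\rangle_Q$ on $Q$. Hence $\|g\|_2^2\lesssim\lambda\|y\|_1=\|z\|_2^2$. The functions $\beta_Q=1_Q(y-g)$ satisfy $\sum_Q\|\beta_Q\|_1\lesssim\|y\|_1$.

Let $P$ be the orthogonal projection onto $\mathcal X$, and put
$$z'=P(g+z),\qquad y'=\phi-z'=\sum_QP\beta_Q.$$
Then $\|z'\|_2\lesssim\|z\|_2$. On the union $U$ of the cyclically tripled intervals $3Q$,
$$\int_U|y'|\le\|y\|_1+|U|^{1/2}\|z-z'\|_2\lesssim\|y\|_1.$$

For $x\ne0$, the kernel of $P$ in coordinate $\alpha$ is $(\mathbf e(b_\alpha x/q)-\mathbf e(a_\alpha x/q))\kappa(x)$, where $\kappa(x)=(\mathbf e(x/q)-1)^{-1}$. Fix $t_Q\in Q$. The two cancellations of each coordinate of $\beta_Q$ give, for $x\notin3Q$,
$$|P\beta_Q(x)|\le2\int_Q|\kappa(x-t)-\kappa(x-t_Q)|\,|\beta_Q(t)|\,dt\lesssim\frac{q\,\#Q}{\operatorname{dist}(x,Q)^2}\|\beta_Q\|_1,$$
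where the distance is cyclic. Integrating and summing over $Q$ gives $\int_{U^c}|y'|\lesssim\|y\|_1$. ∎

## 3. Reduction to martingales

Let $\mathcal F_j=\sigma(x_1,\dots,x_j)$, with conditional expectation $E_j$. Let $B_j(n)$ be the block $[lM_j,(l+1)M_j)$ containing $n$; we call it a block of level $j$. The Fourier projection onto $B_j(n)$ is
$$g\longmapsto w_nE_j(\overline{w_n}g).\tag{4}$$
Thus $g$ has spectrum in $B_j(n)$ exactly when $\overline{w_n}g$ is $\mathcal F_j$-measurable. Also, $E_j(w_n\overline{w_{n'}})=0$ unless $B_j(n)=B_j(n')$.

Fix a separated family. We may assume that the $I_m$ are finite and nonempty. Multiplication by $w_{M_k}$, with $k$ large, shifts all spectra by $M_k$. So we may also assume that
$$I_m=\{n:a_m<n<b_m\},\qquad a_m\ge0.$$
Choose $K$ with $b_m<M_K$ for all $m$. In §§3–5, all functions are $\mathcal F_K$-measurable. The minimum of an empty set is $\infty$.

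We use a variant of the interval decomposition in [O, T1]. Let $k_m$ be the largest $j\ge0$ with $B_j(a_m)\ne B_j(b_m)$. Split $I_m$ into three possibly empty pieces:

- the *left* piece $I_m\cap B_{k_m}(a_m)$, with anchor $a_m$;
- the *right* piece $I_m\cap B_{k_m}(b_m)$, with anchor $b_m$;
- the remaining *central* piece, with anchor $a_m$.

Left and right pieces are called *lateral*. Denote all the pieces by $J_\alpha$ and their anchors by $n_\alpha$. Put $k_\alpha=k_m$ for the pieces of $I_m$. Each $J_\alpha$ is the disjoint union, over $1\le j\le K$, of the sets
$$J_{\alpha,j}=J_\alpha\cap\big(B_j(n_\alpha)\setminus B_{j-1}(n_\alpha)\big)=\{n\in B_j(n_\alpha):n(j)\in D_{\alpha,j}\}.\tag{5}$$
Here $D_{\alpha,j}$ is an interval of digits. For $j\le k_m$ it is $\{d>a_m(j)\}$ for the left piece and $\{d<b_m(j)\}$ for the right piece. For the central piece and $j=k_m+1$ it is $\{a_m(j)<d<b_m(j)\}$. In all other cases it is empty.

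For a vector function $V=(V^\alpha)$, write
$$TV=\sum_\alpha w_{n_\alpha}V^\alpha,\qquad V_j=E_jV,\qquad dV_j=V_j-V_{j-1},\qquad V^*=\max_j|V_j|.$$
Call $V$ *admissible* if each $w_{n_\alpha}V^\alpha$ has spectrum in $J_\alpha$. By (4), this means that $V_0=0$ and each $w_{n_\alpha}dV_j^\alpha$ has spectrum in $J_{\alpha,j}$. We need three properties.

**(P1)** If $V$ is admissible, then $\|TV\|_2=\|V\|_2$. Each lateral coordinate $V^\alpha$ is $\mathcal F_{k_\alpha}$-measurable, and each central coordinate has at most one nonzero martingale difference.

**(P2)** If $V$ is admissible and the $c_{\alpha,j}$ are $\mathcal F_{j-1}$-measurable, then $(\sum_jc_{\alpha,j}dV_j^\alpha)_\alpha$ is admissible. In particular, stopping preserves admissibility.

**(P3)** Let $\tau\le K$ be a stopping time and let $H$ be $\mathcal F_\tau$-measurable, not necessarily admissible. If $H$ has only lateral coordinates and $H^\alpha=0$ on $\{k_\alpha<\tau\}$, then $\|TH\|_1\le2\|H\|_1$.

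Property (P1) follows from Parseval's identity and (5). Property (P2) holds because $J_{\alpha,j}$ is a union of blocks of level $j-1$.

To prove (P3), take three intervals $I_m,I_{m'},I_{m''}$ in increasing order. Then $a_m<b_m\le a_{m''}<b_{m''}$. If a block of level $j$ contains $a_m$ and $a_{m''}$, then $k_m<j$. If it contains $b_m$ and $b_{m''}$, then $k_{m''}<j$. Hence such a block contains the anchors of at most four lateral pieces with $k_\alpha\ge j$. Conditional orthogonality now gives $E_j|TH|^2\le4|H|^2$ on $\{\tau=j\}$, and (P3) follows.

**Lemma 5.** There is an admissible $V$ with $TV=f$ and $\mathbb E\psi_\lambda(|V|)\lesssim\mathbb E\psi_\lambda(S)$ for all $\lambda>0$.

*Proof.* For a piece $J_\alpha$ of $I_m$, let $w_{n_\alpha}V^\alpha$ be the projection of $f_m$ onto $J_\alpha$. For a lateral piece, (4) gives $|V^\alpha|\le E_{k_m}|f_m|$. The central projection is $f_m$ minus the two lateral ones.

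The function $|f_m|$ is $\mathcal F_{k_m+1}$-measurable, so the sequence $h_k=(\sum_{m:\,k_m+1=k}|f_m|^2)^{1/2}$ is adapted. By Minkowski's inequality,
$$|V|\lesssim S+\Big(\sum_k(E_{k-1}h_k)^2\Big)^{1/2}.$$
Put $h_k'=h_k1_{\{h_1^2+\dots+h_k^2\le\lambda^2\}}$ and $h_k''=h_k-h_k'$. The $\ell^2$ norms of these adapted sequences are at most $\min(S,\lambda)$ and $S1_{\{S>\lambda\}}$, respectively. Apply $L^2$ contractivity to the first, (L) to the second, and then (3). ∎

The next two lemmas adapt the classical Gundy and Davis decompositions so that the spectral constraints are preserved; compare [M] for Hardy martingales. For bounded systems, Lemma 7 is essentially the Hardy space estimate of [T1] at $p=1$.

**Lemma 6.** Let $V$ be admissible, and suppose that $|V_{j-1}|\le\lambda$ wherever $dV_j\ne0$. Then $\mathbb E\psi_\lambda(|TV|)\lesssim\mathbb E\psi_\lambda(|V|)$.

*Proof.* By homogeneity take $\lambda=1$. The convex function $\eta(v)=\sqrt{1+|v|^2}-1$ is at most $\psi(|v|)$. Its real Hessian is at least $5^{-3/2}$ times the identity on $\{|v|\le2\}$. Taylor's formula therefore gives
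$$\eta(v+d)-\eta(v)-\nabla\eta(v)\cdot d\gtrsim\psi(|d|)\qquad(|v|\le1).$$
Taking $v=V_{j-1}$ and $d=dV_j$, integrating and summing, we get
$$\sum_j\mathbb E\psi(|dV_j|)\lesssim\mathbb E\psi(|V|).\tag{6}$$

Fix $j$, and put $y_j=dV_j1_{\{|dV_j|>1\}}$ and $z_j=dV_j-y_j$. Factor $w_{n_\alpha}=w'_\alpha w''_\alpha$ into a character of $x_1,\dots,x_j$ and a character of the later variables. On each atom of $\mathcal F_{j-1}$, the function $w'_\alpha dV_j^\alpha$ of $x_j$ has spectrum in $D_{\alpha,j}$. Applying Lemma 4 on each atom gives $dV_j=y_j'+z_j'$, where $w_{n_\alpha}(y_j')^\alpha$ and $w_{n_\alpha}(z_j')^\alpha$ have spectrum in $J_{\alpha,j}$, and
$$\|y_j'\|_1\lesssim\|y_j\|_1,\qquad\|z_j'\|_2\lesssim\|z_j\|_2.$$

Group the indices into classes $\omega$ according to $B_j(n_\alpha)$, or equivalently according to $w''_\alpha$. Within a class the $D_{\alpha,j}$ are disjoint, since the $J_{\alpha,j}$ are. Orthogonality in the later variables gives
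$$E_j|Ty_j'|\le\Big(\sum_\omega\Big|\sum_{\alpha\in\omega}w'_\alpha(y_j')^\alpha\Big|^2\Big)^{1/2}.$$
Lemma 3, applied on each atom, yields $\|Ty_j'\|_1\lesssim\|y_j\|_1$. The functions $Tz_j'$ have disjoint spectra, so $\|\sum_jTz_j'\|_2^2\lesssim\sum_j\|z_j\|_2^2$. Now use (3) and (6). ∎

**Lemma 7.** Every admissible $V$ satisfies $\|TV\|_1\lesssim\|V^*\|_1$.

*Proof.* Normalize $\|V^*\|_1=1$. For $n\ge0$ put
$$\sigma_n=K\wedge\min\{j:|V_j|>2^n\},\qquad U_n=V_{\sigma_{n+1}}-V_{\sigma_n}.$$
Then $V=V_{\sigma_0}+\sum_nU_n$. Lemma 6 with $\lambda=1$ gives $\|TV_{\sigma_0}\|_1\lesssim1$. It also applies to $U_n$ with $\lambda=2^{n+2}$. Since $TU_n$ vanishes outside $\{V^*>2^n\}$,
$$\|TU_n\|_1\lesssim2^n\mathbb P(V^*>2^n)+\|U_n\|_1.$$
The first terms sum to $O(1)$.

For the second terms, fix a point and list the indices with $\sigma_n<\sigma_{n+1}$ as $n_1<\dots<n_r$. Then $|V_{\sigma_{n_i}}|\le2^{n_i+1}$ and $2^{n_r}<V^*$. Also $\sigma_{n_i+1}=\sigma_{n_{i+1}}$ for $i<r$. Thus $\sum_n|U_n|\le V^*+2\sum_i2^{n_i+1}\le9V^*$. ∎

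## 4. The square-root gain

For admissible $V$, define
$$\tau(\lambda)=K\wedge\min\{j\ge0:E_j|V|>\lambda\}.$$
Between the heights $\lambda$ and $\Lambda$, a direct use of Lemma 7 loses a factor $\log(\Lambda/\lambda)$. We show that only its square root is lost.

**Proposition 8.** If $V$ is admissible and $0<\lambda\le\Lambda$, then
$$\big\|T(V_{\tau(\Lambda)}-V_{\tau(\lambda)})\big\|_1\lesssim\sqrt{\log(4\Lambda/\lambda)}\;\mathbb E\psi_\lambda(|V|).$$

The idea is that, after a change of measure, the direction of $V$ becomes a bounded martingale. We cut time into about $L=\log(4\Lambda/\lambda)$ stages on average. The coordinates that become constant during a stage contribute, on average, only a fraction $L^{-1/2}$ of the total mass. The other coordinates telescope.

*Proof.* Put
$$\sigma=\tau(\lambda),\quad\tau=\tau(\Lambda),\quad\Omega=\{\sigma<K\},\quad L=\log(4\Lambda/\lambda),\quad\varepsilon=L^{-1/2},$$
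$$\rho=|V|+\lambda,\qquad\rho_j=E_j\rho,\qquad d\nu=\rho\,d\mathbb P,\qquad\mu=\nu(\Omega).$$
Integrals without an indicated measure are taken with respect to $\mathbb P$. Since $\lambda\mathbb P(\Omega)\le\int_\Omega|V|$, we have
$$\mu\le2\int_\Omega|V|\le4\int_{\{|V|>\lambda/2\}}|V|\le8\,\mathbb E\psi_\lambda(|V|).$$
It suffices to prove $\|T(V_\tau-V_\sigma)\|_1\lesssim\sqrt L\,\mu$.

The central part $U$ of $V_\tau-V_\sigma$ has $U^*=|U|$ by (P1), and $\|U\|_1\le2\mu$. Lemma 7 handles it. It remains to treat the lateral part $W$ of $V$.

**Step 1: stopping times.** Put $u=W/\rho$ and $u_j=W_j/\rho_j$. Then $|u|\le1$, and $u_j$ is the conditional expectation of $u$ on $\mathcal F_j$ with respect to $\nu$.

Write $\pi(s,t]$ for the coordinate projection onto $\{\alpha:s<k_\alpha\le t\}$, and similarly for other intervals. Starting from $s_0=\sigma$, define
$$t_i=\min\{t>s_i:|\pi(s_i,t]u_{s_i}|>\varepsilon\},$$
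$$s_{i+1}=\tau\wedge t_i\wedge\min\{j>s_i:\rho_j>2\rho_{s_i}\}.$$
The variable $t_i$ is $\mathcal F_{s_i}$-measurable, so the $s_i$ are stopping times. By definition,
$$|\pi(s_i,t_i)u_{s_i}|\le\varepsilon.\tag{7}$$
On $\Omega_i=\{s_i<\tau\}\subset\Omega$ we have $s_{i+1}>s_i$, and elsewhere $s_{i+1}=s_i$. Hence $s_K=\tau$.

Put
$$\delta_i=|u_{s_{i+1}}-u_{s_i}|,\qquad\gamma_i=|\pi(s_i,s_{i+1}]u_{s_{i+1}}|.$$
Both vanish outside $\Omega_i$, and
$$\sum_i\int\delta_i^2\,d\nu\le\mu,\qquad\sum_i\int\gamma_i^2\,d\nu\le\mu.\tag{8}$$
The first bound is orthogonality of martingale increments under $\nu$. For the second, conditional Jensen gives $\int\gamma_i^2\,d\nu\le\int|\pi(s_i,s_{i+1}]u|^2\,d\nu$. At each point, these projections involve disjoint sets of coordinates.

**Step 2: counting the stages.** We claim that
$$\sum_i\nu(\Omega_i)\le11L\mu.\tag{9}$$
At each point of $\Omega_i$, at least one of the following events occurs.

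(a) $s_{i+1}=\tau$. These subsets of the $\Omega_i$ are disjoint, so their total $\nu$-measure is at most $\mu$.

(b) $s_{i+1}=t_i$. Then $\varepsilon<\delta_i+\gamma_i$. By (8), the sum of the $\nu$-measures of these events is at most $4L\mu$.

(c) $\rho_{s_{i+1}}>2\rho_{s_i}$. Consider the convex function
$$\Phi(y)=\int_\lambda^{4\Lambda}(y-t)_+\,\frac{dt}t,\qquad0\le\Phi(y)\le Ly.$$
For $\lambda\le x\le2\Lambda$ and $y>2x$,
$$\Phi(y)-\Phi(x)-\Phi'(x)(y-x)\ge\int_x^{2x}(y-t)\frac{dt}t=y\log2-x\ge\frac y6.$$
The left side is always nonnegative, and $\lambda\le\rho_{s_i}\le2\Lambda$ on $\Omega_i$. Substitute $x=\rho_{s_i}$, $y=\rho_{s_{i+1}}$ and integrate over $\Omega$. The linear term has integral zero, so event (c) has $\nu$-measure at most
$$6\int_\Omega\big(\Phi(\rho_{s_{i+1}})-\Phi(\rho_{s_i})\big).$$
These quantities sum to at most $6L\mu$. Since $L\ge1$, this proves (9).

Define
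$$\mathcal E_i=\varepsilon\,\nu(\Omega_i)+\varepsilon^{-1}\int(\delta_i^2+\gamma_i^2)\,d\nu.$$
By (8), (9) and the arithmetic–geometric mean inequality,
$$\sum_i\mathcal E_i\le13\sqrt L\,\mu,\qquad\int_{\Omega_i}(\varepsilon+\delta_i+\gamma_i)\,d\nu\le2\mathcal E_i.\tag{10}$$

**Step 3: decomposition.** By (P1), $W_j^\alpha=W^\alpha$ for $j\ge k_\alpha$. Therefore
$$W_\tau-W_\sigma=1_\Omega\pi(\tau,\infty)W_\tau-1_\Omega\pi(\sigma,\infty)W_\sigma+\sum_i\pi(s_i,s_{i+1}]W_{s_{i+1}}.\tag{11}$$
By (P3), the image under $T$ of each of the first two terms has $L^1$ norm at most $2\mu$.

Put $\pi_i=1_{\Omega_i}\pi(s_i,t_i)$, an $\mathcal F_{s_i}$-measurable projection. The $i$th summand in (11) equals $X_i+Y_i+R_i$, where
$$X_i=\pi_iW_{s_i},\qquad Y_i=\big(\pi(s_i,s_{i+1}]-\pi_i\big)W_{s_{i+1}},\qquad R_i=\pi_i(W_{s_{i+1}}-W_{s_i}).$$
All three vanish outside $\Omega_i$. By (7),
$$|X_i|\le\varepsilon\rho_{s_i},\qquad|\pi_iW_{s_{i+1}}|\le(\varepsilon+\delta_i)\rho_{s_{i+1}}.\tag{12}$$
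Property (P3) at time $s_i$ gives $\|TX_i\|_1\le2\mathcal E_i$.

On $\Omega_i$ there are two cases for $Y_i$. If $s_{i+1}=t_i$, then $Y_i$ consists of the coordinates of $W_{s_{i+1}}$ with $k_\alpha=s_{i+1}$, so $|Y_i|\le\gamma_i\rho_{s_{i+1}}$. If $s_{i+1}<t_i$, then $Y_i=-\pi(s_{i+1},t_i)W_{s_{i+1}}$, so $|Y_i|\le(\varepsilon+\delta_i)\rho_{s_{i+1}}$ by (12). In both cases only coordinates with $k_\alpha\ge s_{i+1}$ occur. Property (P3) at time $s_{i+1}$ and (10) give $\|TY_i\|_1\le4\mathcal E_i$.

**Step 4: the term $R_i$.** The multiplier $1_{\{s_i<j\le s_{i+1}\}}\pi_i$ is $\mathcal F_{j-1}$-measurable. So $R_i$ is admissible by (P2), and
$$R_i^*\le2\max_{s_i\le j\le s_{i+1}}|\pi_iW_j|.$$
By (12) and (10), the term $j=s_{i+1}$ has integral at most $2\mathcal E_i$.

For the other terms, fix an atom $Q\subset\Omega_i$ of $\mathcal F_{s_i}$. On $Q$, the quantities $s_i$, $\pi_i$ and $\rho_{s_i}=\nu(Q)/\mathbb P(Q)$ are constant. Put $g=(\varepsilon+\delta_i)^2\rho_{s_{i+1}}$. On $Q\cap\{s_i\le j<s_{i+1}\}$, optional stopping, (12) and conditional Cauchy–Schwarz give
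$$|\pi_iW_j|\le E_j\big[(\varepsilon+\delta_i)\rho_{s_{i+1}}\big]\le(\rho_jE_jg)^{1/2}\le(2\rho_{s_i}E_jg)^{1/2}.$$
Integrating Doob's weak type inequality on $Q$ gives
$$\int_Q\max_{j\ge s_i}(E_jg)^{1/2}\le2\,\mathbb P(Q)^{1/2}\Big(\int_Qg\Big)^{1/2}.$$
Consequently,
$$\int_Q\max_{s_i\le j<s_{i+1}}|\pi_iW_j|\lesssim\nu(Q)^{1/2}\Big(\int_Q(\varepsilon+\delta_i)^2d\nu\Big)^{1/2}\lesssim\varepsilon\nu(Q)+\varepsilon^{-1}\int_Q\delta_i^2\,d\nu.$$
Summing over $Q$ gives $\|R_i^*\|_1\lesssim\mathcal E_i$. By Lemma 7, $\|TR_i\|_1\lesssim\mathcal E_i$.

Inserting these bounds in (11) and using (10), we obtain $\|T(W_\tau-W_\sigma)\|_1\lesssim\sqrt L\,\mu$. ∎

## 5. The upper bounds

*Proof of (2).* Take $V$ from Lemma 5 and put $\lambda_n=\exp(4^n-1)$. Then
$$V=V_{\tau(1)}+\sum_{n\ge0}\big(V_{\tau(\lambda_{n+1})}-V_{\tau(\lambda_n)}\big),$$
with finitely many nonzero terms.

Lemma 6 applies to $V_{\tau(1)}$ with $\lambda=1$. Moreover, $\mathbb E\psi(|V_{\tau(1)}|)\le2\mathbb E\psi(|V|)$: split $V$ at height $1$, and use (3) and the contractivity of conditional expectation. Proposition 8 applies to the other terms, with $\log(4\lambda_{n+1}/\lambda_n)\le5\cdot4^n$. By (3) and Lemma 5,
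$$\mathbb E\psi(|f|)\lesssim\sum_{n\ge0}2^n\,\mathbb E\psi_{\lambda_n}(S).$$

For $t\le1$, we have $\sum_n2^n\psi_{\lambda_n}(t)\lesssim t^2$. For $t>1$, let $r$ be least with $\lambda_r\ge t$. Then
$$\sum_n2^n\psi_{\lambda_n}(t)\le t\sum_n2^n\min(1,\lambda_r/\lambda_n)\lesssim2^rt\lesssim t\sqrt{\log(e+t)}.$$
This proves (2). The $L^1$ estimate in Theorem 2 follows from $t-1\le\psi(t)\le t$. ∎

*Proof of the upper bound in Theorem 1.* The case $p=2$ is Parseval's identity. For $1<p<2$, apply (2) to $(f_m/\lambda)$ and integrate against $\lambda^{p-1}d\lambda$ over $(0,\infty)$. This gives $A_p\|f\|_p^p\lesssim A_p'\|S\|_p^p$, where
$$A_p=\int_0^\infty\frac{\psi(s)}{s^{p+1}}\,ds=\frac1{2-p}+\frac1{p-1},$$
$$A_p'=\int_0^\infty\frac{\psi(s)\sqrt{\log(e+s)}}{s^{p+1}}\,ds\lesssim\frac1{2-p}+\frac1{(p-1)^{3/2}}.$$
Thus $A_p'/A_p\lesssim(p-1)^{-1/2}$. Taking $p$th roots finishes the proof. ∎

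## 6. Sharpness and failure for $p\le1$

**Proposition 9.** For every $G$ and every integer $N\ge1$, there is a separated family with
$$\|f\|_1\gtrsim N,\qquad\|S\|_1\le2\sqrt N,\qquad\|S\|_2\le2\sqrt N\,3^N.$$

*Proof.* **Construction.** Consider the tree of words of length at most $N$ in the alphabet $\{1,\dots,N\}$. Write $|v|$ for the length of $v$ and $v^-$ for its parent.

List the nonempty words lexicographically, with each word preceding its extensions. In this order, assign to them consecutive disjoint blocks of coordinates of $G$. Make the blocks long enough that each $v$ has an event $A_v$, depending only on its block, with
$$\frac1{8N}\le\mathbb P(A_v)\le\frac1{4N}.$$
These events are independent. Define
$$Y_\varnothing=1,\qquad Y_v=Y_{v^-}\frac{1_{A_v}}{N\mathbb P(A_v)},\qquad Z_v=\sum_{\substack{|z|=N\\ z\text{ begins with }v}}Y_z.$$
For $v\ne\varnothing$, put $g_v=Z_v-Y_{v^-}/N$.

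The coordinates assigned to $v$ and its descendants form an interval $(s_v,t_v]$. Those assigned to its proper ancestors come earlier. Hence $g_v$ is $\mathcal F_{t_v}$-measurable, and independence gives $E_{s_v}g_v=0$. So $g_v$ has spectrum in $[M_{s_v},M_{t_v})$. For the children of a fixed word, these intervals are disjoint.

Let $K$ be the last coordinate used. To the words $u$ with $|u|<N$, assign distinct nonnegative multiples $\xi(u)$ of $M_K$ and signs $\epsilon_u$. Put
$$f_v=\epsilon_{v^-}\,w_{\xi(v^-)}\,g_v.$$
The spectra lie in the pairwise disjoint intervals $\xi(v^-)+[M_{s_v},M_{t_v})$, so the family is separated. Its sum is
$$f=\sum_{|u|<N}\epsilon_uw_{\xi(u)}(Z_u-Y_u).\tag{13}$$

**The square function.** Put $\Sigma_l=\sum_{|v|=l}Y_v$, so that $\mathbb E\Sigma_l=1$. Conditionally on the events $A_u$ with $|u|\le l$, the variable $\Sigma_{l+1}$ has mean $\Sigma_l$ and variance at most
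$$\sum_{|v|=l+1}\frac{Y_{v^-}^2}{N^2\mathbb P(A_v)}\le8\sum_{|u|=l}Y_u^2\le8\Sigma_l^2.$$
Thus $\|\Sigma_l\|_2\le3^l$. On each level of the tree, the nonnegative functions $Z_v$ sum to $\Sigma_N$. Therefore
$$S\le\Big(\sum_{v\ne\varnothing}Z_v^2\Big)^{1/2}+\Big(\frac1N\sum_{|u|<N}Y_u^2\Big)^{1/2}\le\sqrt N\,\Sigma_N+\frac1{\sqrt N}\sum_{l<N}\Sigma_l.$$
Both bounds for $S$ follow.

**The sum.** Call $u$ *alive* if $Y_u>0$. For $|u|<N$, let $H_u$ be the event that $u$ is the only alive word of its length and has no alive child. On $H_u$, the word $u$ is the unique longest alive word. So the events $H_u$ are disjoint, and $Z_u=0$ on $H_u$.

Condition on $u$ being alive. At most $N^i$ words of length $|u|$ have their last common ancestor with $u$ exactly $i\ge1$ generations back. Each is alive with conditional probability at most $(4N)^{-i}$. Accounting also for the children of $u$, we get
$$\mathbb P(H_u\mid u\text{ alive})\ge1-\sum_{i\ge1}4^{-i}-\frac14=\frac5{12}.$$
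The function $Y_u$ is constant on its support and has mean $N^{-|u|}$. Hence
$$\mathbb E\Big(\sum_{|u|<N}|Z_u-Y_u|^2\Big)^{1/2}\ge\sum_{|u|<N}\mathbb E[Y_u1_{H_u}]\ge\frac{5N}{12}.$$
By (13) and Khintchine's inequality, some choice of signs gives $\|f\|_1\gtrsim N$. ∎

*Completion of Theorem 1.* Proposition 9 immediately gives $C_1(G)=\infty$.

For $1<p\le2$, take $N=\lceil1/(p-1)\rceil$. Then $N(2-2/p)\le2$, and Hölder's inequality gives
$$\|S\|_p\le\|S\|_1^{2/p-1}\|S\|_2^{2-2/p}\le18\sqrt N.$$
Since $\|f\|_p\ge\|f\|_1\gtrsim N$, we obtain $C_p(G)\gtrsim\sqrt N\ge(p-1)^{-1/2}$.

For $p<1$, the classical type of counterexample to martingale square function inequalities below exponent $1$ suffices (cf. [BG]). Take events $A_1,\dots,A_N$ of positive probability that depend on consecutive disjoint blocks of coordinates, and put $f_m=1-1_{A_m}/\mathbb P(A_m)$. As above, this family is separated. Let all $\mathbb P(A_m)$ tend to $0$, lengthening the blocks as needed. Then $\|f_m-1\|_p^p=\mathbb P(A_m)^{1-p}\to0$, so $\|f\|_p\to N$ and $\|S\|_p\to\sqrt N$. Since $N$ is arbitrary, $C_p(G)=\infty$. ∎

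*Completion of Theorem 2.* Fix $A>0$ and multiply the family in Proposition 9 by $A/N$. Then
$$\|f\|_1\gtrsim A,\qquad\|S\|_1\le2A/\sqrt N,\qquad\|S\|_2^2\le4A^29^N/N.$$
Put $\ell(t)=\sqrt{\log(e+t)}$. Since $\ell$ increases and $\ell(t)/t$ decreases, $t\ell(t)\le\ell(R)(t+t^2/R)$ for all $t,R>0$. Taking $R=9^N$ shows that $\mathbb E[S\ell(S)]$ stays bounded as $N\to\infty$.

For every $\delta>0$ we have $\theta\le C_\delta+\delta\ell$. As $\|S\|_1\to0$, it follows that $\mathbb E[S\theta(S)]\to0$. Thus, for large $N$, we have $\mathbb E[S\theta(S)]\le1$ and $\|f\|_1\gtrsim A$. Since $A$ is arbitrary, the proof is complete. ∎
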